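\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\L}{\mathcal{L}}

\title[Equations for the Chen--Shin surfaces]{Equations for the Chen--Shin surfaces\\ with $p_g=0$ and $K^2=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Shin found a two-dimensional family of minimal surfaces of general type with $p_g=0$ and $K^2=7$. These surfaces are $\ZZ_2\times\ZZ_2$-covers of eight-nodal rational surfaces, and the branch curves were obtained indirectly from two elliptic fibrations.

We give a short proof of their theorem. The base of the cover comes from a pencil of conics with diagonal equations, and the two nonrational branch curves are cut out by binomials. The parameters are four points of the affine line. The equations also show that one more open condition is needed for the cover to be smooth.
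\end{abstract}

\maketitle

\section{Introduction}
Few minimal surfaces of general type with $p_g=0$ and $K^2=7$ are known; a recent list is given in \cite[Section~1]{CSZ}. The oldest are due to Inoue \cite{In}, and Mendes Lopes and Pardini \cite{MP} presented them as bidouble covers of the four-nodal cubic surface. A second family was found by Chen \cite{Ch13}.

Suppose that such a surface $S$ has a group of automorphisms $G=\{\mathrm{Id}_S,g_1,g_2,g_3\}\cong\ZZ_2\times\ZZ_2$, and write $R_i$ for the union of the curves fixed pointwise by $g_i$. Chen \cite{Ch15} divided the pairs $(S,G)$ into three numerical types. The two families above account for two of them, and the third is
\[
(K_SR_1,K_SR_2,K_SR_3)=(5,3,1).
\]
Rito \cite{Ri} produced an example of the third type with the help of a computer. Chen and Shin \cite{CS} then obtained a two-dimensional family.

In this paper we reprove their main result \cite[Theorems~1.1 and~4.1]{CS}. Consider quadruples $\zeta=(z_1,z_2,z_3,z_4)$ of distinct complex numbers such that
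\[
\mathrm{(A)}\quad z_1+z_4\ne z_2+z_3,\qquad\qquad \mathrm{(B)}\quad z_1+z_3\ne z_2+z_4 .
\]
Let $U$ be the set of these quadruples modulo affine transformations of $\CC$. Taking $z_1=0$ and $z_2=1$ identifies $U$ with a dense Zariski open subset of $\CC^2$. In Section~\ref{sec:cover} we attach a surface $S_\zeta$ to each $\zeta\in U$.

\begin{thm}\label{thm:main}
For every $\zeta\in U$, the surface $S=S_\zeta$ is smooth, minimal and of general type, with $p_g(S)=0$ and $K_S^2=7$. Moreover:
\begin{enumerate}[\upshape (i)]
\item $\mathrm{Aut}(S)$ has a subgroup $G\cong\ZZ_2\times\ZZ_2$ with $(K_SR_1,K_SR_2,K_SR_3)=(5,3,1)$;
\item $K_S$ is ample and $|2K_S|$ defines a birational morphism;
\item the $S_\zeta$ form a family over the irreducible surface $U$, in which each isomorphism class occurs only finitely many times;
\item the $S_\zeta$ are exactly the smooth surfaces given by the construction of \cite[Section~4]{CS}.
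\end{enumerate}
\end{thm}

The difficult step in \cite{CS} is to find two of the branch curves, whose plane models are a singular sextic and a singular septic. There one first finds a special configuration of six points by factoring two Jacobian determinants. One then builds two elliptic fibrations and controls their fibers by the canonical bundle formula and by counting Euler numbers.

We replace this step by equations. With $t_k=z-z_k$, the base of the cover is a blowup of the conic bundle
\[
t_1u_1+t_2u_2+t_3u_3+t_4u_4=0,\qquad t_1u_1^2-t_2u_2^2-t_3u_3^2+t_4u_4^2=0,
\]
and the two curves are the horizontal parts of
\[
t_1u_1^2=t_2u_2^2\qquad\text{and}\qquad t_1u_1^2=t_3u_3^2 .
\]
A symmetry of the equations exchanges them. Each is parametrized by an elliptic curve, and the adjunction formula shows that it is smooth. The same coordinates give the birationality of the bicanonical map and the number of moduli.

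The choice of branch data, the divisor $D$ of Lemma~\ref{lem:D} with the proof of its positivity, and the outline of the computations on the cover are due to Chen and Shin. Conic pencils on a cubic surface were already used to describe branch curves in \cite{MP}. What is new here is the model above and the arguments based on it. No result of \cite{CS} or \cite{Ch15} is used in the proofs. Sections~\ref{sec:cubic}--\ref{sec:bican} prove everything except (iv), which is the subject of the Appendix.

Condition (B) has no counterpart in \cite{CS}, but it cannot be dropped. When it fails, the three main branch curves are concurrent and the cover is singular (Remark~\ref{rem:B}). This is the reason for the word ``smooth'' in (iv). It removes only a curve from the parameter space.

\medskip
\paragraph{Notation and conventions}
The ground field is $\CC$, and $\equiv$ denotes linear equivalence. A nodal curve is a smooth rational curve of self-intersection $-2$. A divisor class and its pullback under a blowup have the same name, and so do a curve disjoint from the center and its preimage. Statements of \cite{CS} are quoted from the arXiv version.

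\section{A family of cubic surfaces}\label{sec:cubic}
In this section and the next, $z_1,\dots,z_4$ are distinct and satisfy (A). Let $(t_0:t)$ be coordinates on $\PP^1$, and put $z=t/t_0$ and $t_k=t-z_kt_0$ for $k=1,\dots,4$. Let $(u_1:\dots:u_4)$ be coordinates on $\PP^3$, with coordinate points $v_1,\dots,v_4$. Put $y_k=t_ku_k^2$, and define $X\subset\PP^1\times\PP^3$ by
\begin{equation}\label{eq:X}
t_1u_1+t_2u_2+t_3u_3+t_4u_4=0,\qquad y_1-y_2-y_3+y_4=0 .
\end{equation}
With $(e_1,\dots,e_4)=(1,-1,-1,1)$ and
\[
m_0=\sum u_k,\qquad m_1=\sum z_ku_k,\qquad q_0=\sum e_ku_k^2,\qquad q_1=\sum e_kz_ku_k^2,
\]
the equations read $tm_0=t_0m_1$ and $tq_0=t_0q_1$.

Let $f\colon X\to\PP^1$ be the first projection. On the plane $\Pi=\{m_0=0\}$ we have
\begin{equation}\label{eq:q0}
q_0=2(u_1+u_2)(u_1+u_3).
\end{equation}
Hence the fiber of $f$ over $z=\infty$ is the union of the lines
\[
B_3=\{u_1+u_2=u_3+u_4=0\},\qquad E=\{u_1+u_3=u_2+u_4=0\}.
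\]
Exchanging the indices $2$ and $3$ of the $z_k$ and the $u_k$ preserves \eqref{eq:X} and (A), and it exchanges $B_3$ and $E$. We call this \emph{the symmetry}.

\begin{lem}\label{lem:X}
The second projection identifies $X$ with a smooth cubic surface, whose equation is $\Phi:=m_0q_1-m_1q_0=0$. Besides $E+B_3$, the conic bundle $f$ has four singular fibers. They lie over $z_1,\dots,z_4$, and the one over $z_k$ consists of two lines meeting at $v_k$.
\end{lem}

\begin{proof}
The first equation of \eqref{eq:X} defines a $\PP^2$-bundle over $\PP^1$, and the second defines a family of conics in it. The form $\sum a_ku_k^2$ restricted to the plane $\sum b_ku_k=0$ has discriminant $\sum_k b_k^2\prod_{j\ne k}a_j$, up to a unit. In our case this equals
\[
t_1t_2t_3t_4\sum e_kt_k=-(z_1-z_2-z_3+z_4)\,t_0t_1t_2t_3t_4 .
\]
By (A) it has five simple zeros. So $X$ is smooth and $f$ has five singular fibers, each a pair of distinct lines. Over $z_k$ the variable $u_k$ disappears from \eqref{eq:X}, so the two lines meet at $v_k$.

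It remains to show that $m_0,m_1,q_0,q_1$ have no common zero, since then $(t_0:t)$ is a regular function of the point of $\{\Phi=0\}$. By \eqref{eq:q0} and the symmetry, we may assume that a common zero is $(a:-a:b:-b)$. Then
\[
(z_1-z_2)a+(z_3-z_4)b=0,\qquad (z_1-z_2)a^2-(z_3-z_4)b^2=0 .
\]
These equations force $b=-a\neq0$, and then $z_1-z_2=z_3-z_4$, contrary to (A).
\end{proof}

Let $H=-K_X$ be the class of a plane section and $F$ the class of a fiber. The fibers are residual to the line $\ell=\{m_0=m_1=0\}$, so $H\equiv\ell+F$. None of the $v_k$ lies on $\ell$.

\section{Rational surfaces with eight nodal curves and two elliptic curves}\label{sec:W}
Let $\rho\colon W\to X$ be the blowup of $v_1,\dots,v_4$, with exceptional curves $A_1,\dots,A_4$. Write $A=\sum A_k$ and $K=K_W=-H+A$, and keep the name $f$ for the induced map $W\to\PP^1$.

The fiber over $z_k$ becomes $N_k+2A_k$, where $N_k$ is a sum of two disjoint nodal curves, each meeting $A_k$ once. So $N=\sum N_k$ consists of eight disjoint nodal curves, and
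\begin{equation}\label{eq:numbers}
\begin{gathered}
F\equiv E+B_3\equiv N_k+2A_k,\qquad K^2=-1,\qquad KF=-2,\qquad EB_3=1,\\
E^2=B_3^2=A_k^2=KE=KB_3=KA_k=-1 .
\end{gathered}
\end{equation}

Each $y_k$ is a section of $2H+F$ on $X$ which vanishes to order at least two at all four points $v_j$. For $j\ne k$ this comes from the factor $u_k^2$. For $j=k$ it comes from $t_k$, whose divisor is a fiber singular at $v_k$. Consider the following divisors on $X$:
\[
Z_1=\{y_1=y_2\}=\{y_3=y_4\},\qquad Z_2=\{y_1=y_3\}=\{y_2=y_4\}.
\]
The first contains $B_3$ and the second contains $E$.

\begin{prop}\label{prop:B}
There are smooth irreducible elliptic curves $B_1,B_2\subset W$ such that
\[
\rho^*Z_1=B_1+B_3+2A,\qquad \rho^*Z_2=B_2+E+2A .
\]
In particular $B_1\equiv-2K+E$ and $B_2\equiv-2K+B_3$. Both curves are disjoint from $N$, and the restriction of $f$ to each of them is unramified over $\infty$.
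\end{prop}

\begin{proof}
By the symmetry it suffices to treat $Z_1$. Fix $z\notin\{z_1,\dots,z_4,\infty\}$. The equations $y_1=y_2$ and $y_3=y_4$ define four lines in $\PP^3$:
\[
u_2=\lambda u_1,\quad u_4=\mu u_3,\qquad\text{where}\quad \lambda^2=t_1/t_2,\quad \mu^2=t_3/t_4 .
\]
On such a line the first equation of \eqref{eq:X} becomes
\[
\lambda(\lambda+1)t_2\,u_1+\mu(\mu+1)t_4\,u_3=0 .
\]
Both coefficients are nonzero, because $\lambda^2,\mu^2\notin\{0,1\}$. So each line carries exactly one point of $Z_1$, and this point determines $\lambda=u_2/u_1$ and $\mu=u_4/u_3$.

It follows that $Z_1$ has a single component dominating $\PP^1$, with function field
\[
\CC(z)\bigl(\sqrt{t_1/t_2},\sqrt{t_3/t_4}\bigr).
\]
Its normalization is a $\ZZ_2\times\ZZ_2$-cover of $\PP^1$ branched exactly over $z_1,\dots,z_4$, and so has genus one by Hurwitz's formula. The component has multiplicity one in $Z_1$, since $Z_1F=4$. Let $B_1$ be its strict transform. Then
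\[
\rho^*Z_1=B_1+B_3+2A+T,\qquad\text{so that}\qquad B_1\equiv-2K+E-T,
\]
where $T\ge0$ is supported on fibers of $f$. By \eqref{eq:numbers} we have $(-2K+E)(-K+E)=0$, so adjunction gives
\[
0\le 2p_a(B_1)-2=T^2-T(-3K+2E).
\]
Now $T^2\le0$ by Zariski's lemma \cite[III (8.2)]{BPV}. The class $-3K+2E$ has degree $6,3,5,1$ on a smooth fiber, $A_k$, $B_3$, $E$ respectively, and degree $0$ on the components of $N$. Therefore $T$ is supported on $N$ and $T^2=0$, which means $T=0$.

Thus $p_a(B_1)=1$ equals the geometric genus, and $B_1$ is smooth. In particular it is the cover of $\PP^1$ just described, which is unramified over $\infty$. Finally, $B_1$ misses $N$ because $-2K+E$ has degree zero on every component of $N$.
\end{proof}

From \eqref{eq:numbers} we get
\begin{equation}\label{eq:BB}
B_i^2=-1,\qquad B_1B_2=B_2B_3=1,\qquad B_1B_3=3,\qquad B_1F=B_2F=4 .
\end{equation}

\begin{lem}\label{lem:snc}
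The curves $B_1,B_2,B_3$ are pairwise transverse. They have no common point if and only if {\rm (B)} holds.
\end{lem}

\begin{proof}
The curves $B_1$ and $B_2$ are transverse to each other because $B_1B_2=1$. They are transverse to $B_3$ because they are unramified over $\infty$.

The point $P=(1:-1:1:-1)$ of $B_3$ lies on $Z_2$ but not on $E$, so it is the unique point of $B_2\cap B_3$. Near $P$ we have $Z_1=B_1+B_3$. Hence $P\notin B_1$ if and only if $Z_1$ is smooth at $P$. Set $t=1$, so that $t_k=1-z_kt_0$. At $P$ the equations $\sum t_ku_k$, $y_1-y_2$ and $y_3-y_4$ of $Z_1$ have the differentials
\begin{gather*}
du_1+du_2+du_3+du_4-(z_1-z_2+z_3-z_4)\,dt_0,\\
2(du_1+du_2)-(z_1-z_2)\,dt_0,\qquad 2(du_3+du_4)-(z_3-z_4)\,dt_0 .
\end{gather*}
These are independent exactly when $z_1-z_2+z_3-z_4\ne0$.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma~3.7]{CS}}]\label{lem:D}
The divisor $D:=2K+B_1+B_2+B_3\equiv B_2+F$ satisfies
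\[
D^2=7,\qquad (DB_1,DB_2,DB_3)=(5,3,1),
\]
and $DC>0$ for every irreducible curve $C\not\subset N$.
\end{lem}

\begin{proof}
We have $B_1+B_3\equiv-2K+F$, and the numbers follow from \eqref{eq:BB}. If $DC\le0$, then $C\ne B_2$, so $FC=B_2C=0$. Thus $C$ is a component of a fiber. But $B_2$ has degree $4,2,1,3$ on a smooth fiber, $A_k$, $B_3$, $E$ respectively. Hence $C\subset N$.
\end{proof}

\section{Construction of the surfaces}\label{sec:cover}
We use the following standard facts on bidouble covers \cite{Ca84,Ca99,Pa}. Let $\Delta_1,\Delta_2,\Delta_3$ be nonzero smooth divisors on a smooth projective rational surface $W$, whose sum $\Delta$ is reduced with normal crossings. Suppose that $2\L_i\equiv\Delta_j+\Delta_k$ for $\{i,j,k\}=\{1,2,3\}$. Then there is a smooth connected Galois cover $\pi\colon V\to W$ with group $G=\{\mathrm{Id},g_1,g_2,g_3\}\cong\ZZ_2\times\ZZ_2$, such that the curves fixed pointwise by $g_i$ are those over $\Delta_i$. One has $2K_V\equiv\pi^*(2K_W+\Delta)$ and
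\begin{align}
H^0(V,K_V)&=\bigoplus_{i=1}^3H^0(W,K_W+\L_i),\label{eq:K}\\
H^0(V,2K_V)&=H^0(W,2K_W+\Delta)\oplus\bigoplus_{j<k}H^0(W,2K_W+\L_j+\L_k).\label{eq:2K}
\end{align}
In \eqref{eq:2K} the first summand is the invariant part, and the others are the eigenspaces of the three nontrivial characters of $G$.

From now on assume (B) as well as (A). Following \cite{CS}, take
\begin{equation}\label{eq:data}
\begin{aligned}
\Delta_1&=B_1+N_1+N_2, &\qquad \L_1&=-K+B_3+F-A_3-A_4,\\
\Delta_2&=B_2+N_3, & \L_2&=-K+2F-A_1-A_2-A_4,\\
\Delta_3&=B_3+N_4, & \L_3&=-2K+2F-A_1-A_2-A_3 .
\end{aligned}
\end{equation}
The hypotheses above hold by \eqref{eq:numbers}, Proposition~\ref{prop:B} and Lemma~\ref{lem:snc}, so we obtain a cover $\pi\colon V\to W$.

Each of the eight nodal curves $C\subset N$ is a connected component of $\Delta$. So $\pi^*C=2C'$, where $C'$ is an \'etale double cover of $C$ with $C'^2=-2$. Thus $C'$ consists of two disjoint $(-1)$-curves. Contracting these sixteen curves gives a morphism $\epsilon\colon V\to S$ onto a smooth surface $S=S_\zeta$, on which $G$ acts. The surface $W$ is the minimal resolution of $S/G$.

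\begin{thm}\label{thm:S}
The divisor $K_S$ is ample, $K_S^2=7$, $p_g(S)=0$ and $(K_SR_1,K_SR_2,K_SR_3)=(5,3,1)$.
\end{thm}

\begin{proof}
We have $2K_V\equiv\pi^*(D+N)$, and also $2K_V\equiv\epsilon^*(2K_S)+\pi^*N$. Therefore
\[
\epsilon^*(2K_S)\equiv\pi^*D .
\]
By Lemma~\ref{lem:D}, $K_S^2=D^2=7$ and $K_S$ has positive degree on every curve. So $K_S$ is ample by the Nakai criterion, and $S$ is minimal of general type. Since $\epsilon^*(2R_i)=\pi^*B_i$, we also get $K_SR_i=DB_i$.

By \eqref{eq:K}, it remains to show that no $K+\L_i$ is effective. If $N_k\le\Delta-\Delta_i$, then $K+\L_i$ has degree $-1$ on both components of $N_k$, so every member of $|K+\L_i|$ contains $N_k$. Subtracting these curves leaves
\begin{align*}
K+\L_1-N_3-N_4&\equiv A_3+A_4-E,\\
K+\L_2-N_1-N_2-N_4&\equiv A_1+A_2+A_4-F,\\
K+\L_3-N_1-N_2-N_3&\equiv H-F-A_4 .
\end{align*}
The first two classes have negative intersection with the nef class $H$. The third is not effective, because the $(-1)$-curve $\ell$ is the only member of $|H-F|$ on $X$ and $v_4\notin\ell$.
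\end{proof}

\section{The bicanonical map and the number of moduli}\label{sec:bican}
On a minimal surface of general type with $K^2\ge5$ the bicanonical system has no base points \cite{Re}. So $|2K_S|$ defines a morphism.

\begin{prop}\label{prop:bir}
The bicanonical morphism of $S$ is birational.
\end{prop}

\begin{proof}
Let $\mathbb{K}\subset\CC(S)=\CC(V)$ be the field generated by the ratios of bicanonical sections. The invariant sections include $H^0(W,D)$, and
\[
D\equiv B_2+F\equiv B_3+(2H+F-2A).
\]
The first expression shows that $z\in\mathbb{K}$. The second shows that $y_i/y_j\in\mathbb{K}$ for all $i,j$. Hence $(u_i/u_j)^2\in\mathbb{K}$.

A general fiber of $f$ is a smooth conic in the plane $\sum t_ku_k=0$. All the $t_k$ are nonzero, so this plane differs from its seven images under sign changes of the coordinates. The map $u\mapsto(u_1^2:\dots:u_4^2)$ is therefore injective on the plane outside finitely many lines, and so it is generically injective on the conic. We conclude that $\CC(W)\subset\mathbb{K}$.

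Next, \eqref{eq:data} and $N\equiv4F-2A$ give
\[
2K+\L_2+\L_3\equiv(H-A_1-A_2)+N,\qquad 2K+\L_1+\L_3\equiv(H-E-A_3)+N .
\]
Both classes are effective: there is a plane through $v_1$ and $v_2$, and a plane through $E$ and $v_3$. By \eqref{eq:2K}, the field $\mathbb{K}$ contains nonzero eigenfunctions for two distinct nontrivial characters of $G$. No $g_i$ fixes both of them, so $\mathbb{K}=\CC(S)$ by Galois theory.
\end{proof}

\begin{prop}\label{prop:moduli}
The surfaces $S_\zeta$ form a family over $U$, and each isomorphism class occurs for only finitely many $\zeta\in U$.
\end{prop}

\begin{proof}
Regard $U$ as an open subset of $\CC^2$. The equations of $X$, $v_k$, $E$, $B_3$, $Z_1$ and $Z_2$ are polynomial in $\zeta$. Hence $W$, the $\Delta_i$, the $\L_i$ and the relations $2\L_i\equiv\Delta_j+\Delta_k$ are all defined over $U$. The covers $V$ thus form a smooth family, and the $S_\zeta$ are the fibers of its relative canonical model.

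The pair $(S,G)$ determines the curves $R_i$, which are distinguished by their degrees. So it determines $W$, the curves $B_i$ and the class $F\equiv2K+B_1+B_3$. From $|F|$ we recover the five critical values of $f$, among which $\infty=f(B_3)$ is marked. This gives the set $\{z_1,\dots,z_4\}$ up to an affine transformation. Since $S$ is of general type, $\mathrm{Aut}(S)$ is finite, and there are only finitely many choices for $G$.
\end{proof}

Theorem~\ref{thm:S} and Propositions~\ref{prop:bir} and~\ref{prop:moduli} prove Theorem~\ref{thm:main}, apart from (iv).

\section{Appendix: comparison with the plane model}
The construction of \cite{CS} starts from six points $p_0,\dots,p_4,p$ of $\PP^2$. For $k=1,\dots,4$, let $p_k'$ be the direction at $p_k$ of the line $p_0p_k$. The requirements are:
\begin{enumerate}[\upshape (I)]
\item no three of the six points are collinear;
\item two smooth conics pass through $p_1,\dots,p_4$, one of them through $p_3',p_4'$ and the other through $p_1',p_2'$;
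\item no conic contains the six points, and no cubic contains them together with $p_1',\dots,p_4'$;
\item two irreducible cubics, singular at $p$, pass through $p_0,\dots,p_4$, one of them through $p_2',p_4'$ and the other through $p_1',p_3'$.
\end{enumerate}
Blow up the six points. Let $E$ be the curve over $p$, let $B_3$ be the strict transform of the line $p_0p$, and let $v_k=p_k'$.

\begin{prop}\label{prop:compare}
Up to isomorphism, the marked surfaces obtained in this way from {\rm (I)--(IV)} are exactly the marked surfaces $(X,E,B_3,v_1,\dots,v_4)$ of Section~\ref{sec:cubic}, for distinct $z_k$ satisfying {\rm (A)}.
\end{prop}

\begin{proof}
Start from six points satisfying (I)--(IV). By (I) and (III), their blowup is a smooth cubic surface $X'\subset\PP^3$ on which $v_1,\dots,v_4$ are not coplanar. The lines through $p_0$ give a pencil of conics residual to a line $\ell$. One singular member is $E+B_3$, and the other four have their singular points at the $v_k$. Let $\Pi$ be the plane containing $\ell+E+B_3$.

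The plane conics through $p_1,\dots,p_4$ correspond to $|H-B_3|$, and the plane cubics through $p_0,\dots,p_4$ singular at $p$ correspond to $|H-E|$. So (II) and (IV) show that $B_3$ meets the lines $v_1v_2$ and $v_3v_4$, and that $E$ meets the lines $v_1v_3$ and $v_2v_4$. By (IV), each $v_k$ lies on an irreducible member of $|H-E|$. As $(H-E)\ell=0$, we get $v_k\notin\ell$, and hence $v_k\notin\Pi$.

We can therefore choose coordinates in which the $v_k$ are the coordinate points and $\Pi=\{m_0=0\}$. Then $B_3$ passes through $(1:-1:0:0)$ and $(0:0:1:-1)$, and $E$ passes through $(1:0:-1:0)$ and $(0:1:0:-1)$. These are the lines of Section~\ref{sec:cubic}. Write $\ell=\{m_0=m_1=0\}$ with $m_1=\sum z_ku_k$. The conic through $v_k$ spans the plane $m_1=z_km_0$. So the $z_k$ are distinct, and this plane is tangent to $X'$ at $v_k$.

By \eqref{eq:q0}, the form $\Phi=m_0q_1-m_1q_0$ cuts out $\ell+E+B_3$ on $\Pi$. Hence $X'=\{\Phi+m_0Q=0\}$ for some quadratic form $Q$. The identity
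\[
\Phi=m_0(q_1-z_kq_0)-(m_1-z_km_0)q_0
\]
shows that $\Phi$ vanishes at $v_k$, with differential proportional to $m_1-z_km_0$. Thus $Q(v_k)=0$ and $dQ(v_k)=c_k(m_1-z_km_0)$ for some $c_k\in\CC$. The coefficient of $u_ju_k$ in $Q$ is then equal to both $c_k(z_j-z_k)$ and $c_j(z_k-z_j)$. So $c_j=-c_k$ for all $j\ne k$, which forces all the $c_k$ to vanish. Hence $Q=0$. Finally (A) holds, since otherwise $m_0,m_1,q_0,q_1$ would all vanish at $(1:-1:-1:1)$ and $X'$ would be singular there.

Conversely, take $X$ as in Section~\ref{sec:cubic}. A line of $X$ outside $\Pi$ meets exactly one of $\ell$, $E$ and $B_3$. If it meets $E$ or $B_3$, it is a section of $f$, and so it avoids the $v_k$. Ten lines of $X$ meet $B_3$, so we can choose one of them, $E_0$, outside $\Pi$. For $k=1,\dots,4$, let $E_k$ be the component of the fiber over $z_k$ which misses $E_0$.

Contract the six disjoint lines $E_0,\dots,E_4,E$ to points $p_0,\dots,p_4,p$ of $\PP^2$. Since $F^2=0$, $FE_0=1$ and $F$ is orthogonal to the other five lines, $|F|$ becomes the pencil of lines through $p_0$. So $v_k=p_k'$, and $B_3$ becomes the line $p_0p$. Conditions (I) and (III) hold because $X$ is a smooth cubic and the $v_k$ are not coplanar. The planes
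\[
u_1+u_2=0,\qquad u_3+u_4=0,\qquad u_1+u_3=0,\qquad u_2+u_4=0
\]
cut out conics residual to $B_3,B_3,E,E$, passing through $\{v_3,v_4\}$, $\{v_1,v_2\}$, $\{v_2,v_4\}$, $\{v_1,v_3\}$ respectively. These conics are irreducible, since no line of $X$ meeting $B_3$ or $E$ contains a point $v_k$. Their images in $\PP^2$ are the curves required in (II) and (IV).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\upshape(iv)}]
The base of the cover in \cite{CS} is the blowup of the six points and the $p_k'$, which is our $W$ by Proposition~\ref{prop:compare}. The branch divisors there are given by \eqref{eq:data}, where the first two curves are members of $|-2K+E|$ and $|-2K+B_3|$. Our $B_1$ and $B_2$ are irreducible with negative self-intersection, so they are the only members of these systems. Hence the two constructions agree when (B) holds.

If (B) fails, then $\Delta_1$, $\Delta_2$ and $\Delta_3$ have a common point away from $N$, by Lemma~\ref{lem:snc}. A bidouble cover is singular over such a point \cite{Ca99,Pa}.
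\end{proof}

\begin{rem}\label{rem:B}
The quadruple $(0,1,3,2)$ satisfies (A) but not (B). By Proposition~\ref{prop:compare} it comes from six points satisfying (I)--(IV), and yet $B_1$, $B_2$ and $B_3$ are concurrent. So \cite[Lemma~3.6]{CS}, which asserts that $B_1+B_2+B_3$ always has normal crossings, requires the extra hypothesis (B). The proof given there counts the four points cut on $B_2$ by the systems $|-K+A_k|$ as distinct ramification points of a double cover. These systems are the planes $u_k=0$, and the four points coincide in pairs, at $(0:1:0:-1)$ and $(1:0:-1:0)$.
\end{rem}

\end{document}
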